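\documentclass[reqno,11pt]{amsart}

\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Inverse generators and diameters of Cayley digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct Cayley digraphs of order $n$ whose directed diameter exceeds their undirected diameter by a factor of at least $(\log n)^{1/3-o(1)}$.
The largest such ratio among vertex-transitive digraphs is therefore $(\log n)^{\Theta(1)}$, and the bound $O(\log\log n)$ for abelian groups does not extend to all groups.
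We also show that a vertex-transitive digraph of bounded undirected diameter has directed diameter $(\log n)^{o(1)}$, by applying the Ruzsa triangle inequality at several scales at once. For undirected diameter two, the largest directed diameter has order exactly $\log\log n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a vertex-transitive digraph on $n\geq2$ vertices whose underlying graph is connected. Its \emph{undirected diameter} $d(\Gamma)$ is the diameter of that graph. Its \emph{directed diameter} $\vec d(\Gamma)$ is the least $k$ such that every vertex can be reached from every other by a directed path of length at most $k$. The main examples are the Cayley digraphs $\Cay(G,A)$, with an arc $g\to ga$ for all $g\in G$ and $a\in A$. For these, the two diameters measure the lengths of words in $A$ when inverses are allowed and when they are forbidden.

We consider the parameter
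\begin{equation}
\label{eq:rho}
\rho(N)=\max_\Gamma\frac{\vec d(\Gamma)}{d(\Gamma)},
\end{equation}
where $\Gamma$ ranges over all connected vertex-transitive digraphs with at most $N$ vertices. Logarithms are natural unless a base is shown.

Babai \cite{Bab06} proved that $\vec d=O(d^2\log^3n)$ for Cayley digraphs and conjectured a similar bound for all vertex-transitive digraphs. Skresanov \cite{Skr24} proved this conjecture, using a version of the Ruzsa triangle inequality for graphs. The general upper bound may be taken in the form $\vec d=O(d\log n)$; we recall a proof in Lemma~\ref{lem:finish}. For Cayley digraphs of abelian groups one has the much stronger bound $\vec d=O(d\log\log n)$ (see \cite{Skr24} and Remark~\ref{rem:abelian}).

The lower bounds known to us all come from abelian groups. Haight \cite{Hai73} and Ruzsa \cite{Ruz16} found sets $A\subset\mathbb Z/q\mathbb Z$ with $A-A=\mathbb Z/q\mathbb Z$ whose $k$-fold sumset is small, for any given $k$. Thus $\rho$ is unbounded. Recently, Lian, Wang and Xue \cite{LWX26} constructed simplices for which the corresponding ratio on a torus of dimension $2^h$ has order $\sqrt h$. No finite abelian example can give more than $O(\log\log n)$. These results leave open whether the abelian bound holds for all groups, or whether a power of $\log n$ is needed.

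We show that a power of $\log n$ is needed.

\begin{theorem}
\label{thm:main}
There are an absolute constant $c>0$ and Cayley digraphs $\Gamma$ of symmetric groups, of arbitrarily large order $n$, such that
\begin{equation}
\label{eq:main}
\frac{\vec d(\Gamma)}{d(\Gamma)}\geq c\,\frac{(\log n)^{1/3}}{(\log\log n)^{5/3}}.
\end{equation}
Moreover, $\rho(N)=(\log N)^{\Theta(1)}$.
\end{theorem}

In these examples $d$ grows with $n$. The same construction also beats the abelian bound for every large fixed $d$.

\begin{theorem}
\label{thm:quadratic}
There is an absolute constant $c>0$ such that, for every integer $d\geq2$, there are Cayley digraphs of arbitrarily large order $n$ with undirected diameter at most $d$ and directed diameter at least $c\,d^2\log\log n$.
\end{theorem}

For fixed $d$, however, no power of $\log n$ can occur. This improves the bound $O_d(\log n)$.

\begin{theorem}
\label{thm:upper}
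For every integer $d\geq2$ there is a constant $C_d$ such that every vertex-transitive digraph $\Gamma$ on $n\geq16$ vertices with $d(\Gamma)\leq d$ satisfies
\begin{equation}
\label{eq:upper}
\vec d(\Gamma)\leq\exp\bigl(C_d(\log\log n)^{1-1/d}\bigr).
\end{equation}
If $d(\Gamma)\leq2$, then $\vec d(\Gamma)\leq4\log_2\log n+27$.
\end{theorem}

The last bound is sharp up to a constant factor. We do not determine the exponent in Theorem~\ref{thm:main}, which lies between $1/3$ and $1$, or the exact order for fixed $d\geq3$.

Both arguments start from \cite{LWX26}. The gap found there arises because a sum of $h$ signs has size $h$ when the signs are aligned, but only $\sqrt h$ on average. We use this gap with the roles of the two diameters exchanged. An inverse generator allows one sign to be repeated, whereas a word without inverses must use a new, uncorrelated sign at every step. The upper bound in \cite{LWX26} halves the logarithm of a density repeatedly by the Ruzsa triangle inequality, as in \cite{Ruz16,Skr24}. That step relies on commutativity to collect all inverses at one end of a word. We replace it by an inequality with one free length for each change of direction.

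Section~\ref{sec:construction} contains an example of undirected diameter two, the general construction, and the proofs of \eqref{eq:main} and Theorem~\ref{thm:quadratic}. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. In Section~\ref{sec:discussion} we pass to all orders, which completes the proof of Theorem~\ref{thm:main}, and state a conjecture.

\section{The Cayley digraphs and their diameters}
\label{sec:construction}

Permutations act on the right, so $gh$ means $g$ followed by $h$. We bound directed diameters from below by following the image of a single point.

\subsection{An example of undirected diameter two}

For $h\geq2$, let $G$ be the symmetric group on $\{1,\ldots,2^h\}$, and put
$$
A=\{a\in G:\ xa\leq2x\text{ for all }x\}.
$$

\begin{proposition}
\label{prop:two}
The digraph $\Gamma=\Cay(G,A)$, of order $n=(2^h)!$, satisfies
$$
d(\Gamma)\leq2,\qquad \vec d(\Gamma)\geq h\geq(1-o(1))\log_2\log n .
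$$
\end{proposition}

\begin{proof}
Fix $g\in G$ and put $u(x)=\min\{x,xg^{-1}\}$. At most $2j$ points satisfy $u(x)\leq j$. List the points in nondecreasing order of $u$, and let $a$ send the $i$th point of the list to $i$. Then $xa\leq2u(x)$ for every $x$. Hence $a\in A$. Also $ga\in A$, since $yga\leq2u(yg)\leq2y$ for every $y$. Thus $g=(ga)a^{-1}$ has undirected length at most two.

A product of $j$ elements of $A$ sends $1$ to a point not exceeding $2^j$, so $\vec d(\Gamma)\geq h$. Finally, $\log n\leq h2^h$.
\end{proof}

Here one point needs $h$ steps because the group acts on $2^h$ points. To obtain a delay that is polynomial in the number of points, we let many points move at the same time, in directions that cannot all be controlled.

\subsection{The construction}

A \emph{sign system} consists of a finite nonempty set $\Phi$, a permutation $\sigma$ of $\Phi$, and a function $s:\Phi\to\{-1,1\}$. We write $\sigma$ on the left. Given an integer $L\geq2$, put
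$$
\ell=2L-1,\qquad
\Omega=(\mathbb Z/3\ell\mathbb Z)\times\Phi,\qquad
Z=\{-(L-1),\ldots,L-1\}\times\Phi\subset\Omega .
$$
Thus $\Omega$ is a union of cycles indexed by $\Phi$, and $Z$ contains one third of each cycle. Let $H\leq\Sym(\Omega)$ be the pointwise stabilizer of $Z$. Define $t,p\in\Sym(\Omega)$ by
$$
(x,\phi)t=(x+s(\phi),\phi),\qquad (x,\phi)p=(x,\sigma\phi),
$$
and set
\begin{equation}
\label{eq:digraph}
A=Hp\cup\{tp\},\qquad \Gamma(\Phi,L)=\Cay(\Sym(\Omega),A).
\end{equation}
The permutation $t$ rotates every cycle by one unit, in the direction given by its sign. Every generator then applies $p$, which exchanges the cycles.

The undirected diameter is small for every sign system. The factorization in the next proof is a finite form of a standard one for infinite symmetric groups; compare \cite{DNT86}.

\begin{lemma}
\label{lem:undirected}
The digraph $\Gamma(\Phi,L)$ has undirected diameter at most $8L+2$.
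\end{lemma}

\begin{proof}
Since $p\in A$, every $b\in H\cup\{t\}$ has the expression $b=(bp)p^{-1}$ of undirected length at most two.

The set $Z'=Zt^\ell$ is disjoint from $Z$, and $M=\Omega\setminus(Z\cup Z')$ has $|Z|$ elements. The group
$$
H'=t^{-\ell}Ht^\ell
$$
is the pointwise stabilizer of $Z'$, that is, the full symmetric group on $Z\cup M$. We claim that $\Sym(\Omega)=HH'H$.

Let $g\in\Sym(\Omega)$. The set $Zg\setminus Z$ has at most $|M|$ elements, so some $h_1\in H$ maps it into $M$. Then $z\mapsto zgh_1$ is an injection from $Z$ into $Z\cup M$, and it agrees on $Z$ with some $h'\in H'$. The permutation $gh_1(h')^{-1}$ fixes $Z$ pointwise and hence lies in $H$. This proves the claim.

Every $g$ is therefore a product of $2\ell+3$ elements of $H\cup\{t,t^{-1}\}$. Its undirected length is at most $4\ell+6=8L+2$.
\end{proof}

For $\boldsymbol w=(w_0,\ldots,w_{k-1})\in\{0,1\}^k$ and $\phi\in\Phi$, put
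\begin{equation}
\label{eq:sums}
S_j(\boldsymbol w,\phi)=\sum_{i=0}^{j-1}w_i\,s(\sigma^i\phi),\qquad 0\leq j\leq k.
\end{equation}
We call the sign system \emph{$(k,L)$-balanced} if for every $\boldsymbol w\in\{0,1\}^k$ there is a $\phi\in\Phi$ such that $|S_j(\boldsymbol w,\phi)|<L$ for all $j\leq k$.

\begin{lemma}
\label{lem:directed}
If the sign system is $(k,L)$-balanced, then $\Gamma(\Phi,L)$ has directed diameter greater than $k$.
\end{lemma}

\begin{proof}
Consider a product $g=(b_0p)\cdots(b_{j-1}p)$ with $j\leq k$ and $b_i\in H\cup\{t\}$. Put $w_i=1$ if $i<j$ and $b_i=t$, and put $w_i=0$ otherwise. Choose $\phi$ for this $\boldsymbol w$ as in the definition.

We claim that the first $i$ factors send $(0,\phi)$ to
$$
\bigl(S_i(\boldsymbol w,\phi),\,\sigma^i\phi\bigr),\qquad 0\leq i\leq j.
$$
Each of these points lies in $Z$. It is therefore fixed by $b_i$ when $b_i\in H$, while $b_i=t$ adds $s(\sigma^i\phi)$ to its first coordinate. The claim follows by induction.

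In particular, $Zg\cap Z\neq\varnothing$. Since $Zt^\ell\cap Z=\varnothing$, the permutation $t^\ell$ is not a product of at most $k$ elements of $A$.
\end{proof}

\subsection{Balanced sign systems}

We give two systems with $k$ much larger than $L$. The first is small, and its analysis is the dyadic argument of Rademacher and Menshov (see \cite{KS89}).

\begin{lemma}
\label{lem:field}
Let $r\geq2$, $q=2^r$ and $L=\lceil r\sqrt q\,\rceil$. There is a $(q-1,L)$-balanced sign system with $|\Phi|=q$.
\end{lemma}

\begin{proof}
Let $\omega$ generate the multiplicative group of $\mathbb F_q$, and take
$$
\Phi=\mathbb F_q,\qquad \sigma\phi=\omega\phi,\qquad s(\phi)=(-1)^{\Tr\phi},
$$
where $\Tr$ is the trace to $\mathbb F_2$. The functions $\phi\mapsto s(\sigma^i\phi)$, for $0\leq i\leq q-2$, are distinct additive characters. They are therefore orthonormal for the uniform probability measure on $\Phi$.

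Fix $\boldsymbol w\in\{0,1\}^{q-1}$ and put $w_{q-1}=0$. Let $\mathcal I$ be the family of dyadic subintervals of $\{0,\ldots,q-1\}$ of lengths $1,2,\ldots,2^{r-1}$, and put
$$
T_I(\phi)=\sum_{i\in I}w_i\,s(\sigma^i\phi),\qquad I\in\mathcal I.
$$
For $j\leq q-1$, the binary expansion of $j$ splits $\{0,\ldots,j-1\}$ into at most $r$ members of $\mathcal I$. By the Cauchy--Schwarz inequality,
$$
\max_{j\leq q-1}S_j(\boldsymbol w,\phi)^2\leq r\sum_{I\in\mathcal I}T_I(\phi)^2.
$$
Each index belongs to exactly $r$ members of $\mathcal I$. By orthonormality, the right-hand side has mean $r^2\sum_iw_i\leq r^2(q-1)<L^2$. Some $\phi$ attains a value not exceeding the mean.
\end{proof}

The second system is larger, but allows $k$ to grow while $L$ stays fixed.

\begin{lemma}
\label{lem:random}
For all integers $L\geq2$ and $k\geq1$, there is a $(k,L)$-balanced sign system with $|\Phi|=kQ$, where $Q=\lceil ke^{2k/L^2}\rceil$.
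\end{lemma}

\begin{proof}
Take $\Phi=\{1,\ldots,Q\}\times\mathbb Z/k\mathbb Z$ and $\sigma(u,i)=(u,i+1)$. Choose the values of $s$ independently and uniformly.

Fix $\boldsymbol w$ and $\phi=(u,0)$, and write $S_j=S_j(\boldsymbol w,\phi)$. Let $\mathcal E_j$ be the event that $|S_i|<L$ for all $i\leq j$, and put
$$
v_j=\mathbb E\Bigl[\mathbf 1_{\mathcal E_j}\cos\frac{\pi S_j}{2L}\Bigr].
$$
The cosine vanishes when $S_j=\pm L$, so averaging over the next sign gives $v_{j+1}=\cos(\pi/2L)^{w_j}\,v_j$ for $j<k$. Since $v_0=1$ and $L\geq2$,
$$
\mathbb P(\mathcal E_k)\geq v_k\geq\Bigl(1-\frac{\pi^2}{8L^2}\Bigr)^k\geq e^{-2k/L^2}.
$$
The events belonging to the $Q$ values of $u$ are independent. The probability that none of them occurs is at most $\exp(-Qe^{-2k/L^2})\leq e^{-k}$. As there are $2^k$ choices of $\boldsymbol w$ and $2^ke^{-k}<1$, some choice of $s$ is balanced.
\end{proof}

\subsection{Proofs of the lower bounds}

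\begin{proof}[Proof of \eqref{eq:main}]
Let $\Gamma_r$ be the digraph \eqref{eq:digraph} for the system of Lemma~\ref{lem:field}. Lemmas~\ref{lem:undirected} and~\ref{lem:directed} give
\begin{equation}
\label{eq:diameters}
d(\Gamma_r)\leq8L+2\leq11r\sqrt q,\qquad \vec d(\Gamma_r)\geq q.
\end{equation}
We have $|\Omega|=3(2L-1)q\sim6rq^{3/2}$. The order $n_r=|\Omega|!$ therefore satisfies
\begin{equation}
\label{eq:order}
\log n_r\asymp r^2q^{3/2},\qquad \log\log n_r\asymp r,
\end{equation}
with absolute implied constants. Consequently,
$$
\frac{\vec d(\Gamma_r)}{d(\Gamma_r)}\geq\frac{\sqrt q}{11r}
\asymp\frac{(\log n_r)^{1/3}}{(\log\log n_r)^{5/3}}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
For $d<18$, use Proposition~\ref{prop:two}. For $d\geq18$, put $L=\lfloor(d-2)/8\rfloor$, so that $L\geq2$ and $L\geq d/13$. Apply the construction to the system of Lemma~\ref{lem:random}. The resulting digraph has undirected diameter at most $d$ and directed diameter greater than $k$. With $L$ fixed and $k\to\infty$, its order $n$ satisfies
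$$
\log\log n\sim\log|\Omega|\sim\frac{2k}{L^2}.
$$
Thus $k\geq\frac13L^2\log\log n$ for all large $k$.
\end{proof}

\begin{remark}
\label{rem:products}
Hatami and de Quehen \cite{HdQ16} proved that if subsets $B_1,\ldots,B_k$ of a finite abelian group $G$ each have $j$-fold sumset equal to $G$, then $B_1+\cdots+B_k=G$ once $k\geq Cj\log\log|G|$. This fails for symmetric groups, even for conjugates of one set. Put $B=H\cup\{t\}$. Since $t^{-\ell}=t^{2\ell}$, the proof of Lemma~\ref{lem:undirected} gives $B^{3\ell+3}=\Sym(\Omega)$. On the other hand,
$$
B\,(pBp^{-1})\cdots(p^{k-1}Bp^{-(k-1)})=A^kp^{-k}.
$$
For a $(k,L)$-balanced system this set omits $t^\ell$, because $p$ preserves $Z$. In Lemma~\ref{lem:field}, $k$ has order $\ell^2/r^2$, while $\log\log|\Sym(\Omega)|$ has order $r$.
\end{remark}

\section{An upper bound for bounded diameter}
\label{sec:upper}

Let $\Gamma$ be vertex-transitive, with vertex set $V$ of size $n$ and undirected diameter at most $d$. For relations $R,S\subset V\times V$, we write $RS$ for the set of pairs $(x,z)$ such that $(x,y)\in R$ and $(y,z)\in S$ for some $y$. The reverse of $R$ is $R^{-1}$, and $R(x)=\{y:(x,y)\in R\}$. We use the same notation for the image of a set.

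All relations below are nonempty and invariant under the automorphisms of $\Gamma$. For such a relation, $v(R)=|R(x)|=|R|/n$ does not depend on $x$, and $v(R^{-1})=v(R)$. Put
$$
\delta(R)=\log\frac n{v(R)}\geq0.
$$
Let $E$ consist of the arcs of $\Gamma$ and all pairs $(x,x)$. Then $E^j(x)$ is the directed ball of radius $j$ about $x$.

The first lemma finishes the argument once a ball has large density. It uses the path-averaging method of Babai and Szegedy \cite{BS92}. The case $j=0$ is the known bound $\vec d=O(d\log n)$.

\begin{lemma}
\label{lem:finish}
For every integer $j\geq0$,
$$
\vec d(\Gamma)\leq2j+6d\,\delta(E^j)+2.
$$
\end{lemma}

\begin{proof}
Let $U\subset V$ have density $\theta=|U|/n\leq1/2$. Choose $x,y\in V$ independently and uniformly. Then choose uniformly a walk $x=z_0,z_1,\ldots,z_d=y$ with all steps in $E\cup E^{-1}$. Exactly one of $x,y$ lies in $U$ with probability $2\theta(1-\theta)\geq\theta$. Hence, for some $i$, exactly one of $z_{i-1},z_i$ lies in $U$ with probability at least $\theta/d$.

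Let $(a,b)$ be $(z_{i-1},z_i)$ if this pair is in $E$, and $(z_i,z_{i-1})$ otherwise. The law of $(a,b)$ is invariant under automorphisms, so $a$ and $b$ are both uniform. It follows that
$$
\mathbb P(a\in U,\ b\notin U)=\mathbb P(a\notin U,\ b\in U)\geq\frac\theta{2d}.
$$
The event on the left implies $b\in E(U)\setminus U$. Therefore
$$
|E(U)|\geq\Bigl(1+\frac1{2d}\Bigr)|U|\geq e^{1/(3d)}|U|.
$$

Put $u=\lceil3d\,\delta(E^j)\rceil$. If $v(E^{j+u})\leq n/2$, then $u$ applications of this estimate give $v(E^{j+u})\geq n$, a contradiction. So $v(E^{j+u})>n/2$, and the sets $E^{j+u}(x)$ and $E^{-(j+u)}(y)$ meet for all $x,y$. Thus $\vec d(\Gamma)\leq2(j+u)$.
\end{proof}

The next lemma is the Ruzsa triangle inequality for invariant relations; compare \cite{Skr24}. We include its short proof.

\begin{lemma}
\label{lem:triangle}
For nonempty invariant relations $R,S,X$,
$$
\delta(RS)\geq\delta(RX)+\delta(X^{-1}S)-\delta(X).
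$$
\end{lemma}

\begin{proof}
Fix $x$. For each $z\in RS(x)$, choose $y_z$ with $(x,y_z)\in R$ and $(y_z,z)\in S$. There are $v(RS)v(X)$ pairs $(u,z)$ with $z\in RS(x)$ and $u\in X(y_z)$. Each of them satisfies $u\in RX(x)$ and $z\in X^{-1}S(u)$. Hence $v(RS)v(X)\leq v(RX)v(X^{-1}S)$, and we take logarithms.
\end{proof}

Put
$$
m=\lceil d/2\rceil,\qquad B=E^d,\qquad f(j)=\delta(B^j).
$$
The function $f$ is nonincreasing, $f(0)=\log n$, and $f$ is eventually zero by Lemma~\ref{lem:finish}.

\begin{lemma}
\label{lem:chain}
Let $j_0=0$, and let $j_1,\ldots,j_m$ be nonnegative integers. Then
\begin{equation}
\label{eq:chain}
f(j_m+j_{m-1}+1)\leq\frac{f(j_m)+\log2}2
+\sum_{i=1}^{m-1}\bigl(f(j_i)-f(j_i+j_{i-1}+1)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
An undirected path of length at most $d$ splits into at most $2m$ directed paths of alternating orientations, each of length at most $d$. Hence
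$$
V\times V=(BB^{-1})^m\cup(B^{-1}B)^m.
$$
One of these two relations has $\delta\leq\log2$. Reversing all arcs does not change $f$, so we may assume that it is the first.

Put $\varepsilon_i=(-1)^{i-1}$, and extend the given integers by $j_{2m-i}=j_i$. For $1\leq i\leq2m$, define
$$
W_i=B^{\varepsilon_i(j_{i-1}+1)}B^{\varepsilon_{i+1}}\cdots B^{\varepsilon_{2m}}.
$$
Then $W_1=(BB^{-1})^m$ and $\delta(W_{2m})=f(j_{2m-1}+1)$. For $i<2m$, apply Lemma~\ref{lem:triangle} with
$$
R=B^{\varepsilon_i(j_{i-1}+1)},\qquad
S=B^{\varepsilon_{i+1}}\cdots B^{\varepsilon_{2m}},\qquad
X=B^{\varepsilon_ij_i}.
$$
Since $RS=W_i$ and $X^{-1}S=W_{i+1}$, we obtain
$$
\delta(W_i)\geq f(j_{i-1}+j_i+1)-f(j_i)+\delta(W_{i+1}).
$$
Summing over $i$ and using $j_{2m-i}=j_i$ gives
$$
\log2\geq2\sum_{i=1}^mf(j_{i-1}+j_i+1)-2\sum_{i=1}^{m-1}f(j_i)-f(j_m),
$$
which is \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
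Suppose first that $d=2$. Then $m=1$, and \eqref{eq:chain} reads $f(j+1)\leq(f(j)+\log2)/2$. Hence $f(j)\leq\log2+2^{-j}\log n$. For $j=\lceil\log_2\log n\rceil$, Lemma~\ref{lem:finish} gives
$$
\vec d(\Gamma)\leq4j+12(1+\log2)+2\leq4\log_2\log n+27.
$$

Now let $d\geq2$ be arbitrary. Put $x_r=(3/4)^r\log n$, and let $r_*$ be the least integer $r\geq0$ with $x_r<3$. Let $t_r$ be the least $j\geq0$ with $f(j)\leq x_r$, and put $T_r=t_r+1$. Thus $T_0=1$. We derive a recurrence for $T_r$.

Fix $r<r_*$, and put
$$
g_i=\lceil r^{1-i/m}\rceil,\qquad 0\leq i\leq m-1.
$$
Then $g_0=r$ and $0\leq g_i\leq r$. Starting from $j_0=0$, we choose $j_1,\ldots,j_{m-1}$ in turn. Given $j_{i-1}$, consider $\lceil8m(4/3)^{g_i}\rceil$ consecutive intervals of length $j_{i-1}+1$, the first beginning at $t_{r-g_i}$. The total decrease of $f$ over them is at most $x_{r-g_i}=(4/3)^{g_i}x_r$. The left endpoint $j_i$ of one of these intervals therefore satisfies
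\begin{equation}
\label{eq:window}
f(j_i)-f(j_i+j_{i-1}+1)\leq\frac{x_r}{8m},
\qquad
j_i+1\leq T_{r-g_i}+8m\,e^{g_i}(j_{i-1}+1).
\end{equation}
Apply \eqref{eq:chain} with $j_m=t_r$. Since $x_r\geq3>4\log2$,
$$
f(t_r+j_{m-1}+1)\leq\frac{x_r}2+\frac{\log2}2+\frac{x_r}8\leq x_{r+1}.
$$
Thus $T_{r+1}\leq T_r+j_{m-1}+1$. Expanding the second inequality in \eqref{eq:window}, and using $j_0+1=T_{r-g_0}$, we obtain
\begin{equation}
\label{eq:recurrence}
T_{r+1}\leq T_r+(8m)^m\sum_{i=0}^{m-1}T_{r-g_i}\exp(g_{i+1}+\cdots+g_{m-1}).
\end{equation}
In particular, for $r\leq r_*$, the number $T_r$ is bounded in terms of $d$ and $r$ alone.

Put $\alpha=1-1/d$ and $\eta=1/m-1/d>0$. Choose $r_0=r_0(d)\geq1$ such that, for all $r\geq r_0$,
\begin{equation}
\label{eq:large}
\alpha r^\eta\geq2m,\qquad
m(8m)^me^{2m-\alpha r^\eta}\leq\alpha(r+1)^{\alpha-1}.
\end{equation}
Then choose $K=K(d)$ such that $T_r\leq K$ whenever $r\leq\min\{r_0,r_*\}$. We prove by induction that
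\begin{equation}
\label{eq:claim}
T_r\leq K\exp(r^\alpha),\qquad 0\leq r\leq r_*.
\end{equation}

Suppose that this holds up to $r$, where $r_0\leq r<r_*$. For $0\leq i\leq m-1$, put $y_i=r^{1-(i+1)/m}\geq1$. Then $g_{i+1}+\cdots+g_{m-1}\leq2my_i$. By concavity,
$$
(r-g_i)^\alpha\leq r^\alpha-\alpha r^{\alpha-1}g_i\leq r^\alpha-\alpha r^\eta y_i.
$$
By the first inequality in \eqref{eq:large}, each term of the sum in \eqref{eq:recurrence} is therefore at most
$$
K\exp\bigl(r^\alpha-(\alpha r^\eta-2m)y_i\bigr)\leq K\exp(r^\alpha+2m-\alpha r^\eta).
$$
The second inequality in \eqref{eq:large} now gives
$$
T_{r+1}\leq K\exp(r^\alpha)\bigl(1+\alpha(r+1)^{\alpha-1}\bigr)\leq K\exp\bigl((r+1)^\alpha\bigr).
$$
This proves \eqref{eq:claim}.

Finally, $f(t_{r_*})<3$, and $r_*\leq5\log\log n$ because $n\geq16$. Lemma~\ref{lem:finish}, applied with $j=d\,t_{r_*}$, yields
$$
\vec d(\Gamma)\leq2dK\exp\bigl((5\log\log n)^\alpha\bigr)+18d+2.
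$$
This implies \eqref{eq:upper}.
\end{proof}

\begin{remark}
\label{rem:abelian}
For a Cayley digraph of an abelian group, $E$ and $E^{-1}$ commute, so $BB^{-1}=V\times V$. Lemma~\ref{lem:triangle} with $R=B$, $S=B^{-1}$ and $X=B^j$ gives $f(j+1)\leq f(j)/2$. This is the iteration in \cite[Lemma~3.1]{LWX26}, and with Lemma~\ref{lem:finish} it gives $\vec d=O(d\log\log n)$. By Theorem~\ref{thm:main}, no argument can give this bound for all groups.
\end{remark}

\section{Other orders and a conjecture}
\label{sec:discussion}

For large $N$, let $r$ be the largest integer with $n_r\leq N$, where $n_r$ is the order of $\Gamma_r$. By \eqref{eq:order}, the ratio $\log n_{r+1}/\log n_r$ is bounded. Hence $\log n_r\asymp\log N$. Together with \eqref{eq:main} and the case $j=0$ of Lemma~\ref{lem:finish}, this gives
\begin{equation}
\label{eq:both}
c\,\frac{(\log N)^{1/3}}{(\log\log N)^{5/3}}\leq\rho(N)\leq6\log N+2
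\end{equation}
for an absolute constant $c>0$ and all large $N$. The proof of Theorem~\ref{thm:main} is complete.

The examples also restrict bounds that are not linear in $d$. By \eqref{eq:diameters} and \eqref{eq:order}, an inequality
$$
\vec d=O\bigl(d^{\,a}(\log n)^b\bigr),\qquad a,b\geq0,
$$
can hold for all Cayley digraphs only if $a+3b\geq2$. Proposition~\ref{prop:two} shows that it also requires $b>0$. None of our examples has directed diameter of larger order than $d^2\log\log n$ by the bounds proved here, and we expect this to be the limit.

\begin{conjecture}
\label{conj:quadratic}
There is an absolute constant $C$ such that every connected vertex-transitive digraph $\Gamma$ on $n\geq16$ vertices satisfies
$$
\vec d(\Gamma)\leq C\,d(\Gamma)^2\log\log n.
$$
\end{conjecture}

Theorem~\ref{thm:quadratic} shows that this bound would be best possible for every $d$, and Theorem~\ref{thm:upper} proves it for $d=2$. The conjecture is open for every $d\geq3$. It also remains to determine the correct exponent of $\log N$ in \eqref{eq:both}.

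\end{document}
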